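\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Emb}{\mathrm{Emb}}

\begin{document}

\title[ALE methods for all time without remeshing]{Convergence of the arbitrary Lagrangian--Eulerian method\\ for all time, without remeshing,\\ on a three-dimensional evolving domain}
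\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbitrary Lagrangian--Eulerian (ALE) methods compute flows on a moving mesh of fixed connectivity, and large motions are commonly thought to make remeshing unavoidable. For immersed bodies in three dimensions this is shown to be false. Let finitely many particles, elastic bodies or drops, each diffeomorphic to a ball, move in a simply connected container with bounded speed and geometry, staying a fixed distance apart. Then one mesh can follow them for all time with bounded distortion, however they tumble and change places, while its nodes remain attached to the solids. This follows from a necessary and sufficient topological condition for the existence of a uniformly regular ALE map. For rigid bodies the map is explicit, with bounds polynomial in the inverse gap. On the resulting mesh, a second-order Taylor--Hood method of degree $r\ge2$ has $L^2$ error $O(\tau^2+h^{r+1})$ uniformly on $[0,\infty)$, for the Stokes equations and for energy-stable Navier--Stokes flows. Two impossibility theorems complement these results. In three dimensions, every mesh motion that depends continuously on the rotation of a body inverts an element within $O(1/h)$ suitably chosen turns. In two dimensions, three stirring rods destroy every mesh within $O(\ln(1/h))$ periods.
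\end{abstract}

\maketitle

\section{Introduction}

Viscous flows around moving particles, drops and rotors are modelled by the Stokes and Navier--Stokes equations in a domain that changes with time. A mesh fitted to the moving boundary resolves such flows accurately, but only for as long as it can follow the motion.

We consider, on the unbounded time interval and in an evolving domain $\Omega(t)\subset\R^d$, $d\in\{2,3\}$, the problem
\begin{subequations}\label{NS}
\begin{align}
\partial_tu+\vartheta\,u\cdot\nabla u-\nu\Delta u+\nabla p&=f&&\text{in }\Omega(t),\ t>0,\\
\nabla\cdot u&=0&&\text{in }\Omega(t),\ t>0,\\
u&=u_\Gamma&&\text{on }\partial\Omega(t),\ t>0,\\
u&=u_0&&\text{in }\Omega=\Omega(0).
\end{align}
\end{subequations}
Here $\nu>0$, and $\vartheta=0$ for the Stokes equations, $\vartheta=1$ for the Navier--Stokes equations. The domain $\Omega(t)$ is a fixed container from which finitely many moving bodies are removed. An arbitrary Lagrangian--Eulerian (ALE) method chooses diffeomorphisms $\Phi_t:\Omega\to\Omega(t)$ and places the mesh nodes at the points $\Phi_t(\xi_j)$. With the mesh velocity $\omega=\partial_t\Phi$, it writes
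\begin{equation}\label{material}
\partial_tu=D_tu-\omega\cdot\nabla u,\qquad D_tu=\frac{\mathrm d}{\mathrm dt}\,u(\Phi_t(\xi),t),
\end{equation}
and discretizes $D_t$ along the trajectories of the nodes.

Formaggia \& Nobile \cite{FN} and Gastaldi \cite{Gas} studied the stability and the error of such methods for parabolic equations. Optimal $L^2$ estimates were obtained by Gawlik \& Lew \cite{GL} and by Li, Xia \& Yang \cite{LXY}. For incompressible flow, the estimates in \cite{SST,Liu,LOV} were followed by the work of Rao, Wang \& Xie \cite{RWX}. They proved $O(h^{r+1})$ convergence for the Stokes equations, and second order in time, up to a logarithm, for a projection method. Recent extensions treat Stokes interface problems \cite{LSW} and fluid--structure interaction with an unknown interface \cite{LRS}.

These results concern a bounded interval $[0,T]$, and their constants depend on the derivatives of $\Phi_t$ and $\Phi_t^{-1}$. If $\Phi_t$ is the flow of a velocity field, the available bounds for these derivatives grow exponentially in $T$. In a fixed domain, error estimates that are uniform in time go back to Heywood \& Rannacher \cite{HR}. In a domain with large motion there is a prior question: does the mesh survive?

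In computations it usually does not, and a single rotating body is the standard example. The remedies include shear-slip and sliding meshes \cite{BT,YSW,HRh} and changes of connectivity within a time step \cite{GKB}. Li, Ji, Verhelst, den Besten \& M\"oller \cite{LJV} argue that a fixed correspondence between mesh and boundary cannot be kept under sustained rotation, and let the nodes slip along the body. We know of no earlier result that decides when such measures are necessary.

This article answers that question for motions of bounded geometry. Its main result is that \emph{for immersed bodies in three dimensions, remeshing is never necessary}. More precisely:
\begin{enumerate}
\item An ALE map with bounds uniform on $[0,\infty)$ exists if and only if the monodromy of the motion is finite. This always holds for bodies diffeomorphic to balls in a simply connected three-dimensional container (Theorem \ref{thm-main}). The map uses only the past of the motion.
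\item For rigid bodies of any shape, enclosed in disjoint balls, the map is explicit. Its bounds are polynomial in $1/\delta$, where $\delta$ is a lower bound for the radii and the gaps (Theorem \ref{thm-explicit}).
\item On this mesh, the Taylor--Hood method with the second-order backward difference formula has error $O(\tau^2+h^{r+1})$ for all $t\ge0$, with no relation between $\tau$ and $h$ (Theorem \ref{thm-error}). For the Navier--Stokes equations the uniform bound requires energy stability of the flow. Without it, the bound grows at an exponential rate determined by the flow alone.
\item In three dimensions, no rule that depends continuously on the motion can keep the mesh valid for all rotations of one body (Theorem \ref{thm-continuous}). This explains the failure of harmonic and elastic mesh motion, and shows that the discrete choices in our constructions are needed. In two dimensions no rule at all succeeds for three stirring rods (Theorem \ref{thm-plane}).
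\end{enumerate}

The topological facts that we use are classical. Steady rotation about one axis without tangling is Dirac's belt trick \cite{New,Hol}, and the corresponding deformation of a continuum appears in \cite{BR}. We have not found it applied to meshes. Obstructing continuous rules by cup products follows the idea of Farber \cite{Far}, and the stretching of material lines by three rods is due to Boyland, Aref \& Stremler \cite{BAS}. The analysis of the time derivative of the Stokes--Ritz projection follows the strategy of \cite{GL,LXY,RWX}.

Three limitations should be stated. The constants in Theorem \ref{thm-main} come from compactness. A rotor joined to the wall by a shaft is not an immersed body and is not covered. The error estimate is for prescribed motion.

Section \ref{sec-prelim} introduces ALE maps, monodromy and the finite element spaces. Section \ref{sec-maps} constructs the ALE maps, and Section \ref{sec-error} proves the error estimate. Section \ref{sec-examples} treats a rotating propeller and proves the two impossibility theorems. The inf-sup condition is verified in Appendix \ref{app}.

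\section{Preliminary}\label{sec-prelim}

\subsection{Evolving domain and ALE maps}
Let $D\subset\R^d$ be a bounded smooth domain, the container. Let $B_1,\dots,B_N\subset D$ be disjoint closures of smooth domains, let $B$ be their union, and suppose that $\Omega=D\setminus B$ is connected. The bodies are moved by the flow $g_t$ of a smooth vector field $w$ that vanishes outside $D$, and $\Omega(t)=g_t(\Omega)$. Each body is declared to be either a \emph{solid}, whose material points the mesh must follow, or a \emph{drop}, on which the mesh may slide. Compositions of maps are written as products.

Let $\CG$ be the group of smooth diffeomorphisms of $\R^d$ that equal the identity outside $D$ and are isotopic to the identity through such maps. Let $\CH\subset\CG$ consist of the maps that fix every solid pointwise and map every drop onto itself. Let $\CH_0$ be the normal subgroup of maps isotopic to the identity within $\CH$. A subset of $\CG$ is \emph{bounded} if, for each $k$, its elements and their inverses are bounded in $C^k(\overline D)$. Products and inverses of bounded sets are bounded.

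\begin{definition}
An \emph{ALE map} is a smooth family $\Phi_t\in g_t\CH$, $t\ge0$, with $\Phi_0=\id$. It is \emph{uniformly regular} if $\{\Phi_t\}$ is bounded and every derivative of $\Phi$ in $(\xi,t)$ is bounded on $\overline D\times[0,\infty)$. It is \emph{causal} if $\Phi_t$ is determined by the data of the motion on $[0,t]$.
\end{definition}

Let $\Emb(B,D)$ be the space of smooth embeddings of $B$ into $D$, with the $C^\infty$ topology.

\begin{assumption}\label{ass-A}
{\rm(A1)} Every derivative of $w$ is bounded on $\R^d\times[0,\infty)$.

{\rm(A2)} There is a compact set $\CK\subset\Emb(B,D)$ such that, for each $t\ge0$, some $\eta_t\in\CK$ satisfies $\eta_t=g_t$ on every solid and $\eta_t(B_i)=g_t(B_i)$ for every drop.
\end{assumption}

Condition (A2) says that the bodies stay away from each other and from the wall, and that the deformations of the solids and the shapes of the drops remain regular. It does not restrict the total rotation or the distance travelled, and $\eta_t$ need not be continuous in $t$. Both conditions are necessary. Indeed, if $\Phi$ is uniformly regular, then $\eta_t=\Phi_t|_B$ satisfies (A2), and $\partial_t\Phi_t\circ\Phi_t^{-1}$ generates the same motion of the bodies and satisfies (A1).

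The first lemma provides a good mesh at each time separately.

\begin{lemma}\label{lem-snap}
Under {\rm(A2)} there are maps $\Psi_t\in g_t\CH$, with $\Psi_0=\id$, which lie in a bounded set depending only on $D$, $B$ and $\CK$. For $t>0$, $\Psi_t$ is determined by $\eta_t$.
\end{lemma}

\begin{proof}
For $\eta\in\Emb(B,D)$, let $E_\eta$ be Stein's extension operator for $\eta(B)$, multiplied by a cut-off function supported in $D$. Put
\begin{equation}\label{section}
L_\eta(\eta')=\id+E_\eta(\eta'\eta^{-1}-\id),\qquad U_\eta=\{\eta':\|\nabla L_\eta(\eta')-I\|_{L^\infty}<1/2\}.
\end{equation}
For $\eta'\in U_\eta$ we have $L_\eta(\eta')\in\CG$ and $L_\eta(\eta')\eta=\eta'$. These maps form a bounded set as $\eta'$ ranges over $U_\eta\cap\CK$.

Cover $\CK$ by finitely many sets $U_\eta$. For each of them fix, if possible, $\eta''\in U_\eta\cap\CK$ and $g''\in\CG$ that agree on the solids and give the same image of each drop. If $\eta_t\in U_\eta$, such a pair exists, since $(\eta_t,g_t)$ is one. Take the first such $U_\eta$ and set $\Psi_t=L_\eta(\eta_t)L_\eta(\eta'')^{-1}g''$.
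\end{proof}

\begin{lemma}\label{lem-iso}
Let $\mathcal B\subset\CH$ be bounded. Then $\mathcal B$ meets only finitely many classes of $\CH/\CH_0$. Moreover, each $\kappa\in\mathcal B\cap\CH_0$ is joined to the identity by an isotopy $\kappa_s\in\CH$, $0\le s\le1$, which is constant near $s=0$ and $s=1$. All derivatives of $\kappa_s$ and $\kappa_s^{-1}$ in $(x,s)$ are bounded by constants depending only on $\mathcal B$.
\end{lemma}

\begin{proof}
Choose a Riemannian metric on $\R^d$ that is Euclidean outside $D$ and is a product near $\partial B$. Then $\partial B$ is totally geodesic. For $\kappa\in\CH$ sufficiently close to the identity in $C^1$, put
\[
\kappa_s(x)=\exp_x\big(s\exp_x^{-1}\kappa(x)\big).
\]
Each $\kappa_s$ is $C^1$-close to the identity, and hence a diffeomorphism. It fixes the fixed points of $\kappa$ and preserves each $\partial B_i$. Thus $\kappa_s\in\CH$, and the derivatives of $\kappa_s^{\pm1}$ are bounded in terms of those of $\kappa$.

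By the Arzel\`a--Ascoli theorem there are $\kappa^1,\dots,\kappa^m\in\mathcal B$ such that, for each $\kappa\in\mathcal B$, some $(\kappa^j)^{-1}\kappa$ is this close to the identity. Then $\kappa$ and $\kappa^j$ lie in the same class. For each $\kappa^j\in\CH_0$, fix one isotopy from the identity to $\kappa^j$. Multiply it by the isotopy just constructed for $(\kappa^j)^{-1}\kappa$, and reparametrize $s$.
\end{proof}

\begin{definition}
The \emph{monodromy} of the motion is $\mu(t)=[\Psi_t^{-1}g_t]\in\CH/\CH_0$. It is \emph{finite} if $\mu$ takes only finitely many values on $[0,\infty)$.
\end{definition}

If $\Psi_t'\in g_t\CH$ is another bounded family, then the maps $\Psi_t^{-1}\Psi_t'$ form a bounded subset of $\CH$. By Lemma \ref{lem-iso}, finiteness of the monodromy does not depend on the choice of $\Psi_t$.

\subsection{Evolving mesh and ALE finite element spaces}\label{sec-fem}
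In this subsection and in Section \ref{sec-error}, $\Phi$ is uniformly regular, $\Omega\subset D$ is any connected smooth domain, and $\Omega(t)=\Phi_t(\Omega)$. The constants $C,c>0$ are independent of $h$, $\tau$ and $t$.

Fix $r\ge2$. We use a conforming quasi-uniform triangulation of $\overline\Omega$ by curved simplices $K=F_K(\hat K)$, which fits $\Omega$ exactly and is regular of order $r$ as in \cite{Len,Ber}:
\[
\|\nabla^jF_K\|_{L^\infty}\le Ch^j\quad(1\le j\le r+1),\qquad\|\nabla F_K^{-1}\|_{L^\infty}\le Ch^{-1}.
\]
Every simplex is assumed to have a vertex in the interior of $\Omega$. Define
\[
S_h^k=\{v\in C(\overline\Omega):v\circ F_K\in P^k\text{ for all }K\},\quad V_h=(S_h^r\cap H^1_0(\Omega))^d,\quad Q_h=S_h^{r-1}\cap L^2_0(\Omega).
\]
The usual inverse estimates, and the error estimates for Lagrange and Cl\'ement interpolation, hold in these spaces \cite{Ber}. Let $I_h$ be the Lagrange interpolation of degree $r$.

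The mesh at time $t$ is the image of the triangulation under $\Phi_h(t)=I_h\Phi_t$. It is the isoparametric mesh with nodes $\Phi_t(\xi_j)$, and its connectivity never changes. We write $\Omega_h(t)=\Phi_h(t)(\Omega)$ and $\omega_h=\partial_t\Phi_h=I_h\omega$. For each $j\ge0$,
\begin{equation}\label{map-error}
\|\partial_t^j(\Phi_h-\Phi)\|_{L^\infty(\Omega)}+h\|\partial_t^j\nabla(\Phi_h-\Phi)\|_{L^\infty(\Omega)}\le Ch^{r+1}.
\end{equation}
Hence, for $h\le h_0$ with $h_0$ independent of $t$, the maps $\Phi_h(t)$ are uniformly bi-Lipschitz. In particular the mesh is valid, shape regular and quasi-uniform for all $t\ge0$.

Functions on $\Omega(t)$ and on $\Omega_h(t)$ are identified with their pullbacks to $\Omega$ by $\Phi_t$ and $\Phi_h(t)$, respectively. From now on $\partial_t$ acts on pullbacks, so it is the material derivative, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$. Define, with derivatives taken in the physical variables,
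\begin{align*}
m(y,v)&=\int_{\Omega(t)}y\cdot v,&a(y,v)&=\nu\int_{\Omega(t)}\nabla y:\nabla v,\\
b(v,q)&=\int_{\Omega(t)}q\,\nabla\cdot v,&c(z;y,v)&=\int_{\Omega(t)}(z\cdot\nabla y)\cdot v,
\end{align*}
and $s(z;y,v)=c(z;y,v)+\frac12b(z,y\cdot v)$. The forms $m_h,a_h,b_h,c_h,s_h$ are defined in the same way on $\Omega_h(t)$. A prime on a form denotes its time derivative with the arguments held fixed on $\Omega$. For $v\in H^1_0(\Omega)^d$, integration by parts and the transport theorem give
\begin{gather}
s_h(z;y,v)=-s_h(z;v,y)=\tfrac12\big[c_h(z;y,v)-c_h(z;v,y)\big],\label{skew}\\
-c_h(\omega_h;v,v)=\tfrac12m_h'(v,v),\qquad b_h(v,1)=0.\label{transport}
\end{gather}

Written as integrals over $\Omega$, the forms have coefficients that are smooth functions of $\nabla\Phi$ or of $\nabla\Phi_h$.

\begin{lemma}\label{lem-coef}
Let $\mathsf c$ be one of these smooth functions, and let $E=\partial_t^j\big(\mathsf c(\nabla\Phi_h)-\mathsf c(\nabla\Phi)\big)$ with $j\in\{0,1\}$. Then
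\[
\|E\|_{L^\infty(\Omega)}\le Ch^r,\qquad\Big|\int_\Omega E\varphi\Big|\le Ch^{r+1}\|\varphi\|_{W^{1,1}(\Omega)}.
\]
\end{lemma}

\begin{proof}
By Taylor's formula and \eqref{map-error}, $E$ is a sum of terms $\nabla\partial_t^i(\Phi_h-\Phi)$, $i\le j$, multiplied by functions bounded in $C^1(\overline\Omega)$, plus a remainder of size $O(h^{2r})$. This gives the first bound. For the second, integrate the linear terms by parts, and use the $L^\infty$ bound in \eqref{map-error} and the trace inequality in $W^{1,1}$.
\end{proof}

The next lemma is proved in Appendix \ref{app}.

\begin{lemma}[Inf-sup condition]\label{lem-infsup}
For $h\le h_0$, $t\ge0$ and $q\in Q_h$,
\[
\sup_{0\ne v\in V_h}\frac{b_h(v,q)}{\|\nabla v\|}\ge c\|q\|.
\]
\end{lemma}

\section{ALE maps on the unbounded time interval}\label{sec-maps}

The two theorems of this section are the main results of the article.

\begin{theorem}[Existence of a uniformly regular ALE map]\label{thm-main}
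Let Assumption \ref{ass-A} hold.
\begin{enumerate}
\item[(i)] A uniformly regular ALE map exists if and only if the monodromy is finite.
\item[(ii)] Let $d=3$, let $D$ be simply connected, and let each $B_i$ be diffeomorphic to a closed ball. Then every motion admits a causal, uniformly regular ALE map. Its bounds depend only on $D$, $B$, $\CK$ and the bounds in {\rm(A1)}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Explicit ALE map for rigid bodies]\label{thm-explicit}
Let $D$ be the unit ball of $\R^3$. Let the solids be balls with radii $\rho_i\ge\delta$, moving rigidly by
\[
X_i(0)+y\mapsto X_i(t)+R_i(t)y,\qquad|y|\le\rho_i,\quad R_i(t)\in SO(3),\quad R_i(0)=I.
\]
Suppose that their distances from each other and from $\partial D$ are at least $\delta$, and that the $j$th time derivatives of $X_i$ and $R_i$ are bounded by $M_j$, where $M_1=1$. Then there is an explicit causal ALE map such that all derivatives of order at most $k$ of $\Phi$ and $\Phi^{-1}$, in space and time, are bounded by $C_k\delta^{-p_k}$ for all $t\ge0$. The exponent $p_k$ depends only on $k$, and $C_k$ only on $k$ and $M_1,\dots,M_k$.
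\end{theorem}

The map moves each ball rigidly. The balls may therefore enclose rigid bodies of arbitrary shape and topology, together with their boundary layer meshes.

\subsection{Proof of Theorem \ref{thm-main}}
\emph{Necessity in {\rm(i)}.} If $\Phi$ is uniformly regular, we may take $\Psi_t=\Phi_t$. Then $\Phi_t^{-1}g_t$ is a path in $\CH$ starting at the identity, so $\mu$ is trivial.

\smallskip
\emph{Sufficiency in {\rm(i)}.} Fix one representative in $\CH$ of each value of $\mu$, the trivial class being represented by the identity. For $n=0,1,\dots$, let $\mu_n$ be the representative of $\mu(n)$, and set $\Theta_n=\Psi_n\mu_n$. Since there are finitely many representatives,
\[
\{\Theta_n\}\text{ is bounded},\qquad\Theta_0=\id,\qquad\Theta_n^{-1}g_n\in\CH_0.
\]
Put $g_{t,s}=g_tg_s^{-1}$. By (A1) and Gronwall's inequality, these maps, their inverses and all their derivatives are bounded uniformly for $0\le t-s\le2$. Therefore the maps
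\[
\kappa^{(n)}=(g_{n,n-1}\Theta_{n-1})^{-1}\Theta_n=(\Theta_{n-1}^{-1}g_{n-1})(\Theta_n^{-1}g_n)^{-1},\qquad n\ge1,
\]
form a bounded subset of $\CH_0$. Let $\kappa^{(n)}_s$ be the isotopies of Lemma \ref{lem-iso}. Define $\Phi_t=g_t$ on $[0,1]$, and
\[
\Phi_t=g_{t,n-1}\,\Theta_{n-1}\,\kappa^{(n)}_{t-n}\qquad\text{for }n\le t\le n+1,\ n\ge1.
\]
Then $\Phi_t\in g_t\CH$. On both sides of $t=n+1$, and close to it, $\Phi_t=g_{t,n}\Theta_n$. Hence $\Phi$ is smooth. All three factors have bounds independent of $n$, so $\Phi$ is uniformly regular.

\smallskip
\emph{Proof of {\rm(ii)}.} We show that $\CH/\CH_0$ has at most $2^N$ elements. Representatives of all classes can then be fixed in advance. The construction above becomes causal, and its bounds depend only on the stated data.

Let $\CH^{\rm fix}\subset\CH$ consist of the maps that fix all of $B$ pointwise. The restriction map $\CG\to\Emb(B,D)$ has the local sections \eqref{section}. It is therefore a fibre bundle over the component of the inclusion, with fibre $\CH^{\rm fix}$. As $\CG$ is connected, the homotopy exact sequence gives a surjection
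\[
\pi_1\Emb(B,D)\to\pi_0\CH^{\rm fix}.
\]
Shrinking each ball to its centre shows, in the standard way, that taking the value and the differential at the centres is a weak homotopy equivalence
\[
\Emb(B,D)\to\{(x_1,\dots,x_N)\in D^N:x_i\ne x_j\text{ for }i\neq j\}\times GL(3)^N.
\]
The first factor is obtained from the simply connected manifold $D^N$ by removing submanifolds of codimension three. By transversality it is simply connected. Each component of $GL(3)$ has fundamental group $\mathbb Z/2$. Thus $\pi_0\CH^{\rm fix}$ has at most $2^N$ elements.

It remains to treat the drops. By Cerf's theorem \cite{Cerf} (see also \cite{Hat}), the group of orientation-preserving diffeomorphisms of the closed three-dimensional ball is connected. So if $\kappa\in\CH$ and $B_i$ is a drop, then $\kappa|_{B_i}$ is isotopic to the identity. Extend this isotopy to an ambient one supported near $B_i$; the extension lies in $\CH$. Doing this for each drop shows that every class of $\CH/\CH_0$ meets $\CH^{\rm fix}$. \qed

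\subsection{An evasion lemma}
The explicit construction needs two auxiliary parameters that avoid moving singular values. Fix a smooth function $\theta:\R\to[0,1]$ that vanishes on $(-\infty,1/4]$ and equals one on $[3/4,\infty)$.

\begin{lemma}\label{lem-evade}
Let $\ell_1,\dots,\ell_M:[0,\infty)\to\R^2$ be Lipschitz with constant $V>0$, and let $\epsilon=1/(64M^{3/2})$. There is a smooth causal curve $\alpha$ in $\R^2$ such that
\[
|\alpha(t)|\le\tfrac12,\qquad\min_j|\alpha(t)-\ell_j(t)|\ge\epsilon,\qquad|\alpha^{(k)}(t)|\le C_k(V/\epsilon)^k.
\]
\end{lemma}

\begin{proof}
Put $\varrho=1/(8\sqrt M)=8M\epsilon$ and $t_n=n\epsilon/V$. Each $\ell_j$ moves by at most $\epsilon$ during $[t_n,t_{n+1}]$. We choose points $\alpha_n$ in the disc $|\alpha|\le1/2$, of area $\pi/4$, at distance at least $\varrho$ from all $\ell_j(t_n)$. The point $\alpha_0$ exists because $M\pi\varrho^2<\pi/4$. Given $\alpha_n$, we require that
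\begin{enumerate}
\item[(a)] $\alpha_{n+1}$ has distance at least $2\varrho$ from all $\ell_j(t_n)$;
\item[(b)] the segment $[\alpha_n,\alpha_{n+1}]$ has distance at least $2\epsilon$ from all $\ell_j(t_n)$.
\end{enumerate}
Condition (a) excludes an area of at most $4M\pi\varrho^2=\pi/16$. Condition (b) excludes points of $M$ sectors with apex $\alpha_n$, radius one and half-angle $\arcsin(2\epsilon/\varrho)\le\pi\epsilon/\varrho$. Their total area is at most $\pi/8$. So $\alpha_{n+1}$ exists, and by (a) it has distance at least $\varrho$ from all $\ell_j(t_{n+1})$. On $[t_n,t_{n+1}]$ set
\[
\alpha(t)=\alpha_n+\theta\big(V(t-t_n)/\epsilon\big)(\alpha_{n+1}-\alpha_n).
\]
The distance bound follows from (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm-explicit}}
Call a family of diffeomorphisms \emph{tame} if it satisfies the derivative bounds of the theorem, together with its inverse. A product of a fixed number of tame families is tame. The bounds for the inverse follow from those for the map if the Jacobian is bounded below by a power of $\delta$. Comparing volumes gives $N\le\delta^{-3}$, so powers of $N$ are harmless.

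We shall move $N$ small reference balls onto the bodies by five tame maps. Two of these maps are radial. Their profiles are obtained by mollifying increasing piecewise linear functions, whose pieces have lengths and slopes between powers of $\delta$.

\smallskip
\emph{Step 1: Contraction.} Put $\epsilon_0=1/100$ and $Y_i(t)=\epsilon_0X_i(t)$. Let $Q\in\CG$ be a tame radial map with $Q(x)=\epsilon_0x$ for $|x|\le1-\delta/2$. Note that $|Y_i|\le\epsilon_0$, and $|Y_i-Y_j|\ge3\epsilon_0\delta$ for $i\ne j$.

\smallskip
\emph{Step 2: A direction in which no two centres are aligned.} Write $y=(y',y_3)$. For $\alpha\in\R^2$, the map $P_\alpha y=y'-y_3\alpha$ is the projection along $e_\alpha=(\alpha,1)$. The function
\[
\ell(y)=\frac{y_3\,y'}{\max\{y_3^2,|y'|^2/4\}}
\]
is homogeneous of degree zero and locally Lipschitz on $\R^3\setminus\{0\}$. For $|\alpha|\le1/2$,
\begin{equation}\label{projection}
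|P_\alpha y|\ge\tfrac13|y|\min\{1,|\alpha-\ell(y)|\}.
\end{equation}
Indeed, if $|y'|\le2|y_3|$, then $P_\alpha y=y_3(\ell(y)-\alpha)$ and $|y_3|\ge|y|/3$. Otherwise $|P_\alpha y|\ge\frac34|y'|\ge|y|/3$.

The curves $\ell(Y_i-Y_j)$, $i\ne j$, are Lipschitz with constant $C/\delta$. Apply Lemma \ref{lem-evade} to them with $M=N^2$, repeating curves if necessary; if $N=1$, take $\alpha=0$. By \eqref{projection} we obtain a curve $\alpha(t)$, with derivatives bounded by powers of $1/\delta$, such that
\begin{equation}\label{separated}
|P_\alpha(Y_i-Y_j)|\ge\epsilon_1:=\frac{\epsilon_0\delta}{64N^3}\qquad(i\ne j).
\end{equation}

\smallskip
\emph{Step 3: Two shears.} The reference balls have centres $Z_i=(0,0,\epsilon_0i/N)$ and radius $\epsilon_2=\epsilon_1/6$. Put
\[
a_i=P_\alpha Y_i+(Z_i)_3\,\alpha,\qquad b_i=(Y_i-Z_i)_3.
\]
Then $|a_i|,|b_i|\le2\epsilon_0$ and $Z_i+(a_i,0)+b_ie_\alpha=Y_i$.

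Let $\beta:\R\to[0,1]$ be smooth, equal to one on $[-1/4,1/4]$ and supported in $(-1/2,1/2)$. Let $\psi$ be smooth on $\R^3$, equal to one for $|x|\le1/4$ and zero for $|x|\ge3/4$, with $|\nabla\psi|\le3$. Define
\begin{align*}
T_t(x)&=x+\psi(x)\sum_i\beta\big(N(x-Z_i)_3/\epsilon_0\big)\,(a_i,0),\\
S_t(x)&=x+\psi(x)\sum_i\beta\big(|P_\alpha(x-Y_i)|/\epsilon_1\big)\,b_ie_\alpha.
\end{align*}
At each point, at most one term of each sum is nonzero; for $S_t$ this follows from \eqref{separated}. On a horizontal plane, the first sum is a constant horizontal vector. On a line parallel to $e_\alpha$, the second sum is a constant vector along that line. Both vectors have length at most $3\epsilon_0$.

Thus $T_t$ preserves these planes and $S_t$ preserves these lines, and on each of them the map differs from the identity by a map with Lipschitz constant at most $9\epsilon_0<1/2$. So $T_t$ and $S_t$ are diffeomorphisms with Jacobians at least $1/2$, and they are tame.

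For $|y|\le\epsilon_2$ we have $|y_3|\le\epsilon_0/(4N)$ and $|P_\alpha y|\le\epsilon_1/4$. Therefore
\begin{equation}\label{centres}
S_tT_t(Z_i+y)=Y_i+y,\qquad Q^{-1}S_tT_t(Z_i+y)=X_i+y/\epsilon_0.
\end{equation}

\smallskip
\emph{Step 4: Inflation.} The balls $B_i^+(t)$ with centres $X_i(t)$ and radii $\rho_i+\delta/3$ are disjoint and lie in $D$. Let $J_t$ be a tame map that is the identity outside them and is radial about $X_i(t)$ in $B_i^+(t)$, with a profile independent of $t$, such that
\[
J_t(X_i+y/\epsilon_0)=X_i+\rho_iy/\epsilon_2\qquad\text{for }|y|\le\epsilon_2.
\]

\smallskip
\emph{Step 5: Rotation.} Fix $i$. Lift $R_i(t)$ to a curve $q=(q_0,q_1,q_2,q_3)$ of unit quaternions with $q(0)=\mathbf 1$. Then $|\partial_tq|\le1$. Apply Lemma \ref{lem-evade} with $M=1$ to the curve $-(q_2,q_3)$, and call the result $\tilde\alpha$. The unit quaternion
\[
\tilde q=\big(0,\sqrt{1-|\tilde\alpha|^2},\tilde\alpha\big)
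\]
satisfies $|\tilde q+\mathbf 1|=\sqrt2$ and $|\tilde q+q|\ge1/64$. The point of a chord of the unit sphere that is nearest to the origin is its midpoint. Hence
\[
\mathbf 1+\theta(2s)(\tilde q-\mathbf 1)+\theta(2s-1)(q-\tilde q),\qquad0\le s\le1,
\]
has norm at least $1/128$. After normalization it defines rotations $\mathcal R_i(s,t)$ with $\mathcal R_i(0,t)=I$ and $\mathcal R_i(1,t)=R_i(t)$, whose derivatives are bounded independently of $t$ and $\delta$. For $x\in B_i^+(t)$ set
\[
W_t(x)=X_i+\mathcal R_i\Big(\theta\Big(1-\frac{3(|x-X_i|-\rho_i)}{\delta}\Big),t\Big)(x-X_i),
\]
and set $W_t(x)=x$ elsewhere. This map rotates each sphere about $X_i$. Its inverse is given by the same formula with $\mathcal R_i^\top$, so it is tame.

\smallskip
\emph{Conclusion.} The family $\Lambda_t=W_tJ_tQ^{-1}S_tT_t$ is tame and causal. By \eqref{centres},
\[
\Lambda_t(Z_i+y)=X_i(t)+R_i(t)\,\rho_iy/\epsilon_2\qquad\text{for }|y|\le\epsilon_2.
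\]
Thus $\Phi_t=\Lambda_t\Lambda_0^{-1}$ is the required ALE map. \qed

\begin{remark}
We have not optimized the exponents, but some power of $1/\delta$ is needed. If two bodies start at distance $\delta$ and separate to a distance of order one, then $\|\nabla\Phi_t\|_{L^\infty}\ge c/\delta$. If the bodies only tumble about fixed centres, the map $W_tW_0^{-1}$ suffices, and its distortion depends only on $\max_i\rho_i/\delta$.
\end{remark}

\section{ALE second-order method on the evolving mesh}\label{sec-error}

We return to the setting of Section \ref{sec-fem}. For $t_n=n\tau$, write
\[
d_\tau v^n=\frac{3v^n-4v^{n-1}+v^{n-2}}{2\tau},\qquad\bar v^n=2v^{n-1}-v^{n-2}.
\]
These combinations are formed on $\Omega$, that is, node by node. Given $u_h^0,u_h^1\in(S_h^r)^d$, for $n\ge2$ we seek $u_h^n\in(S_h^r)^d$, equal to $u_\Gamma(t_n)$ at the boundary nodes, and $p_h^n\in Q_h$ such that
\begin{subequations}\label{scheme}
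\begin{align}
m_h(d_\tau u_h^n,v)-c_h(\omega_h;u_h^n,v)+\vartheta s_h(\bar u_h^n;u_h^n,v)+a_h(u_h^n,v)-b_h(v,p_h^n)&=m_h(I_hf,v),\\
b_h(u_h^n,q)&=0
\end{align}
\end{subequations}
for all $v\in V_h$ and $q\in Q_h$. The forms and the data are evaluated at $t_n$.

\begin{assumption}\label{ass-B}
The functions $u$, $p$, $f$ in \eqref{NS} are smooth, with space and time derivatives bounded uniformly for $t\ge0$. There are $\gamma\in(0,1]$ and $\lambda\ge0$ such that
\begin{equation}\label{stability}
(1-\gamma)\,a(z,z)+\vartheta\,c(z;u,z)+\lambda\,m(z,z)\ge0
\end{equation}
for all $t\ge0$ and all divergence-free $z\in H^1_0(\Omega(t))^d$.
\end{assumption}

For the Stokes equations, \eqref{stability} holds with $\lambda=0$. For the Navier--Stokes equations, the case $\lambda=0$ is the classical condition of energy stability. In general one may take for $\lambda$ the supremum of the norm of the strain rate of $u$. In all cases $\lambda$ is independent of the ALE map.

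\begin{theorem}[Error estimate for all time]\label{thm-error}
Let $\Phi$ be uniformly regular, let Assumption \ref{ass-B} hold, and suppose that $\|u(t_j)-u_h^j\|\le C_0(\tau^2+h^{r+1})$ for $j=0,1$. There are $h_0,\tau_0,C>0$ such that, for $h\le h_0$ and $\tau\le\tau_0$, the scheme \eqref{scheme} is uniquely solvable at every step and
\[
\|u(t_n)-u_h^n\|\le Ce^{2\lambda t_n}(\tau^2+h^{r+1})\qquad\text{for all }n\ge0.
\]
In particular, if $\lambda=0$, then in the situations of Theorems \ref{thm-main}{\rm(ii)} and \ref{thm-explicit} a single mesh gives the error $O(\tau^2+h^{r+1})$ uniformly on $[0,\infty)$.
\end{theorem}

Since $\Phi$ is uniformly regular, the pullbacks of $u$, $p$, $f$ have uniformly bounded derivatives. We normalize the pullback of $p$ to have mean zero on $\Omega$. By \eqref{material}, for $v\in H^1_0(\Omega)^d$ and $q\in L^2(\Omega)$,
\begin{equation}\label{weak}
m(\partial_tu,v)-c(\omega;u,v)+\vartheta s(u;u,v)+a(u,v)-b(v,p)=m(f,v),\qquad b(u,q)=0.
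\end{equation}

\subsection{The Stokes--Ritz projection}
Let
\begin{gather*}
\XX=H^1(\Omega)^d\times L^2_0(\Omega),\qquad\XX_0=H^1_0(\Omega)^d\times L^2_0(\Omega),\\
\YY=\XX_0\cap\big(H^2(\Omega)^d\times H^1(\Omega)\big),\qquad\XX_h=V_h\times Q_h,
\end{gather*}
where $\YY$ has the norm of $H^2\times H^1$. Define
\[
\CA\big((v,q),(\psi,\chi)\big)=a(v,\psi)-b(\psi,q)-b(v,\chi),
\]
and define $\CA_h$ likewise. By Lemma \ref{lem-infsup}, $\CA_h$ is inf-sup stable on $\XX_h$, uniformly in $h$ and $t$. With $U=(u,p)$, the Stokes--Ritz projection $U^*=(u^*,p^*)$ is defined by $u^*-I_hu\in V_h$, $p^*\in Q_h$ and
\begin{equation}\label{ritz}
\CA_h(U^*,W_h)=\CA(U,W_h)\qquad\text{for all }W_h\in\XX_h.
\end{equation}

We shall use the following dual problem. For $\varphi\in L^2(\Omega)^d$ and $\zeta\in H^1(\Omega)\cap L^2_0(\Omega)$, there is a unique $W\in\YY$ with
\begin{equation}\label{dual}
\CA\big((v,q),W\big)=(\varphi,v)+(\zeta,q)\quad\text{for all }(v,q)\in\XX_0,\qquad\|W\|_\YY\le C\big(\|\varphi\|+\|\zeta\|_{H^1}\big).
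\end{equation}
For fixed $t$ this is the $H^2\times H^1$ regularity of the Stokes problem with prescribed divergence in the smooth domain $\Omega(t)$; see \cite[Theorem IV.5.8]{BF}. The constant is uniform in $t$ for the following reason. The pulled-back operator on $\YY$ depends continuously on the map $\Phi_t$, these maps form a relatively compact set in $C^\infty$, and the operator is invertible for every map in the closure of that set.

\begin{lemma}\label{lem-ritz}
For all $t\ge0$,
\[
\|u-u^*\|+\|\partial_t(u-u^*)\|\le Ch^{r+1},\qquad\|u-u^*\|_{W^{1,\infty}}\le Ch^{1/2}.
\]
\end{lemma}

\begin{proof}
Call $E=(e,\pi)\in\XX$ \emph{small} if
\[
\|E\|_\XX\le Ch^r,\qquad\|e\|+\|e\|_{L^2(\partial\Omega)}+\|\pi\|_{H^1(\Omega)^*}\le Ch^{r+1}.
\]
Call a functional $\ell$ on $\XX_0$ \emph{small} if $|\ell(W)|\le Ch^r\|W\|_\XX$ on $\XX_0$ and $|\ell(W)|\le Ch^{r+1}\|W\|_\YY$ on $\YY$. Let $Z=(z,\varpi)$ stand for $U$ or $\partial_tU$. We establish three facts.

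\smallskip
(a) \emph{If $\|Z-Z^*\|_\XX\le Ch^r$, then $(\CA_h-\CA)(Z^*,\cdot)$ and $(\CA_h'-\CA')(Z^*,\cdot)$ are small.} Write $Z^*=Z+(Z^*-Z)$ and apply Lemma \ref{lem-coef}. The second part contributes $O(h^{2r})\|W\|_\XX$. In the first part, $Z$ is smooth, so for $W\in\YY$ the coefficient errors are tested against functions whose $W^{1,1}$ norm is at most $C\|W\|_\YY$.

\smallskip
(b) \emph{If $E$ is small, then $\CA'(E,\cdot)$ is small.} The bound on $\XX_0$ is immediate. For $W=(\psi,\chi)\in\YY$, integrate by parts to remove the derivative from $e$. This gives
\[
|a'(e,\psi)|+|b'(e,\chi)|\le C\big(\|e\|+\|e\|_{L^2(\partial\Omega)}\big)\|W\|_\YY.
\]
Also $|b'(\psi,\pi)|\le C\|\pi\|_{H^1(\Omega)^*}\|\psi\|_{H^2}$.

\smallskip
(c) \emph{Let $Z^*\in(I_hz+V_h)\times Q_h$ satisfy $\CA_h(Z^*,W_h)-\CA(Z,W_h)=\ell(W_h)$ on $\XX_h$, with $\ell$ small. Then $E=Z-Z^*$ is small.} Let $Z_I$ be the Lagrange interpolant of $Z$, with the pressure shifted to have mean zero. Then $Z^*-Z_I\in\XX_h$, and
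\[
\CA_h(Z^*-Z_I,W_h)=\ell(W_h)+\CA(Z-Z_I,W_h)+(\CA-\CA_h)(Z_I,W_h)=O(h^r)\|W_h\|_\XX.
\]
Stability of $\CA_h$ gives $\|E\|_\XX\le Ch^r$. By (a), the functional $\tilde\ell=(\CA_h-\CA)(Z^*,\cdot)-\ell$ is small, and $\CA(E,W_h)=\tilde\ell(W_h)$ on $\XX_h$.

Let $W$ solve \eqref{dual}, and choose $W_h\in\XX_h$ with $\|W-W_h\|_\XX\le Ch\|W\|_\YY$. Then
\[
|\CA(E,W)|=\big|\CA(E,W-W_h)+\tilde\ell(W_h-W)+\tilde\ell(W)\big|\le Ch^{r+1}\|W\|_\YY.
\]
Write $E=(e,\pi)$. On $\partial\Omega$ we have $e=z-I_hz=O(h^{r+1})$. Green's formula therefore gives
\[
\big|(\varphi,e)+(\zeta,\pi)-\CA(E,W)\big|\le C\|e\|_{L^2(\partial\Omega)}\|W\|_\YY\le Ch^{r+1}\|W\|_\YY.
\]
Since $\varphi$ and $\zeta$ are arbitrary and $\pi$ has mean zero, $E$ is small.

\smallskip
By \eqref{ritz} and (c) with $\ell=0$, the error $U-U^*$ is small. Differentiating \eqref{ritz} in time gives
\[
\CA_h(\partial_tU^*,W_h)-\CA(\partial_tU,W_h)=\CA'(U-U^*,W_h)+(\CA'-\CA_h')(U^*,W_h).
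\]
The right-hand side is small by (b) and (a). Hence $\partial_t(U-U^*)$ is small by (c). Finally, the inverse estimate gives $\|u^*-I_hu\|_{W^{1,\infty}}\le Ch^{r-d/2}\le Ch^{1/2}$.
\end{proof}

\subsection{Analysis of the consistency error}
Put $\varepsilon=\tau^2+h^{r+1}$. By \eqref{weak} and \eqref{ritz}, the sequence $U^*(t_n)$ satisfies \eqref{scheme} with the following additional term on the right-hand side of the first equation:
\begin{align*}
\mathscr D^n(v)={}&\big[m_h(d_\tau u^*,v)-m(\partial_tu,v)\big]-\big[c_h(\omega_h;u^*,v)-c(\omega;u,v)\big]\\
&+\vartheta\big[s_h(\bar u^*;u^*,v)-s(u;u,v)\big]-\big[m_h(I_hf,v)-m(f,v)\big].
\end{align*}
All quantities are taken at step $n$.

\begin{lemma}\label{lem-cons}
For all $n\ge2$ and $v\in V_h$, we have $|\mathscr D^n(v)|\le C\varepsilon\|\nabla v\|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-coef}, the differences
\[
(m_h-m)(\partial_tu,v),\quad(c_h-c)(\omega;u,v),\quad(s_h-s)(u;u,v),\quad(m_h-m)(f,v)
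\]
are bounded by $Ch^{r+1}\|\nabla v\|$, since no derivative falls on $v$ in them. By Lemma \ref{lem-ritz}, Taylor's formula and interpolation,
\[
\|d_\tau u^*-\partial_tu\|+\|\bar u^*-u\|+\|u^*-u\|+\|\omega_h-\omega\|+\|I_hf-f\|\le C\varepsilon.
\]
This bounds $m_h(d_\tau u^*-\partial_tu,v)$, $c_h(\omega_h-\omega;u,v)$ and $m_h(I_hf-f,v)$. The remaining terms are
\[
c_h(\omega_h;u^*-u,v),\qquad s_h(u;u^*-u,v),\qquad s_h(\bar u^*-u;u^*,v).
\]
In the first two, integrate by parts to remove the derivative from $u^*-u$. In the third, use the last expression in \eqref{skew}. Each is bounded by $C\varepsilon\|\nabla v\|$, because $\omega_h$, $u$ and $u^*$ are bounded in $W^{1,\infty}$.
\end{proof}

\subsection{Error equations and the energy estimate}
We first transfer \eqref{stability} to the discrete level.

\begin{lemma}\label{lem-coer}
Let $e\in V_h$ satisfy $b_h(e,q)=0$ for all $q\in Q_h$. For $h\le h_0$,
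\[
a_h(e,e)+\vartheta s_h(e;u^*,e)\ge\tfrac\gamma2\,a_h(e,e)-\lambda\,m_h(e,e).
\]
\end{lemma}

\begin{proof}
By \eqref{transport}, $b_h(e,q)=0$ for all $q\in S_h^{r-1}$. Subtracting a Cl\'ement interpolant and using Lemma \ref{lem-coef}, we find
\begin{equation}\label{weakdiv}
|b_h(e,\chi)|+|b(e,\chi)|\le Ch\|\nabla e\|\,\|\chi\|_{H^1}\qquad\text{for all }\chi\in H^1(\Omega).
\end{equation}
Let $z$ be the $a$-orthogonal projection of $e$ onto the divergence-free fields in $H^1_0(\Omega(t))^d$, so that $a(z,z)\le a(e,e)$. Let $(\psi,\chi)$ solve \eqref{dual} with $\varphi=e-z$ and $\zeta=0$. Then $\psi$ is divergence-free, and so $\|e-z\|^2=-b(e,\chi)$. By \eqref{weakdiv}, $\|e-z\|\le Ch\|\nabla e\|$.

Combining this with Lemmas \ref{lem-coef} and \ref{lem-ritz}, and with \eqref{weakdiv} for $\chi=u\cdot e$, we obtain
\begin{gather*}
|s_h(e;u^*,e)-c(z;u,z)|+|m_h(e,e)-m(z,z)|\le Ch^{1/2}\|\nabla e\|^2,\\
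a(z,z)\le(1+Ch)\,a_h(e,e).
\end{gather*}
The claim follows from \eqref{stability} when $h$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-error}]
By \eqref{skew} and \eqref{transport}, the velocity part of \eqref{scheme} has the quadratic form $\frac3{2\tau}m_h+\frac12m_h'+a_h$ on $V_h$. It is positive for $\tau\le\tau_0$. Unique solvability follows from Lemma \ref{lem-infsup}.

Let $e^n=u^*(t_n)-u_h^n$ and $\hat e^n=e^n-\bar e^n=e^n-2e^{n-1}+e^{n-2}$. For $n\ge2$, the error $e^n$ belongs to $V_h$ and is discretely divergence-free at $t_n$. Test the error equation with $e^n$. Since $s_h(\bar u_h^n;e^n,e^n)=0$, we get
\begin{equation}\label{tested}
m_h(d_\tau e^n,e^n)+\tfrac12m_h'(e^n,e^n)+a_h(e^n,e^n)+\vartheta s_h(e^n-\hat e^n;u^*,e^n)=\mathscr D^n(e^n).
\end{equation}

The term $m_h'$ comes from the motion of the mesh. Estimating it by its size would produce exponential growth, so we include it in the energy. Write $|v|_n^2=m_h(v,v)$ and $k_n(v)=m_h'(v,v)$, both at $t_n$, and set
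\[
\CE^n=|e^n|_n^2+|\bar e^{n+1}|_n^2+\tau k_n(e^n),\qquad n\ge1.
\]
For small $\tau$, $\CE^n$ is uniformly equivalent to $\|e^n\|^2+\|e^{n-1}\|^2$, and $|e^n|_n^2\le(1+C\tau)\CE^n$. We use the algebraic identity
\[
4\tau\,m_h(d_\tau e^n,e^n)=|e^n|_n^2+|\bar e^{n+1}|_n^2-|e^{n-1}|_n^2-|\bar e^n|_n^2+|\hat e^n|_n^2,
\]
and the expansions
\begin{align*}
|e^{n-1}|_n^2&=|e^{n-1}|_{n-1}^2+\tau k_{n-1}(e^{n-1})+O(\tau^2)\|e^{n-1}\|^2,\\
|\bar e^n|_n^2&=|\bar e^n|_{n-1}^2+\tau k_n(\bar e^n)+O(\tau^2)\|\bar e^n\|^2.
\end{align*}
Together they give
\[
4\tau\,m_h(d_\tau e^n,e^n)+2\tau k_n(e^n)=\CE^n-\CE^{n-1}+|\hat e^n|_n^2+\tau\big(k_n(e^n)-k_n(\bar e^n)\big)+O(\tau^2)\,\CE^{n-1}.
\]
For small $\tau$, Young's inequality yields
\begin{align*}
\tau|k_n(e^n)-k_n(\bar e^n)|&\le C\tau\|\hat e^n\|\big(\|e^n\|+\|\hat e^n\|\big)\le\tfrac12|\hat e^n|_n^2+C\tau^2\CE^n,\\
4\tau|s_h(\hat e^n;u^*,e^n)|&\le C\tau\|\hat e^n\|\,\|\nabla e^n\|\le\tfrac12|\hat e^n|_n^2+C\tau^2\|\nabla e^n\|^2,
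\end{align*}
where the second line uses \eqref{skew}. Multiply \eqref{tested} by $4\tau$ and apply Lemmas \ref{lem-cons} and \ref{lem-coer}. For $\tau\le\tau_0$,
\[
\CE^n-\CE^{n-1}+\gamma\tau\,a_h(e^n,e^n)\le4\lambda\tau\,\CE^n+C\tau^2(\CE^n+\CE^{n-1})+C\tau\varepsilon^2.
\]

By Poincar\'e's inequality, $\gamma\,a_h(e^n,e^n)\ge2c_0\|e^n\|^2$ for some $c_0>0$. Put $\mathcal F^n=\CE^n+c_0\tau\|e^n\|^2$. The left-hand side above is at least
\[
\mathcal F^n-\mathcal F^{n-1}+c_0\tau\big(\|e^n\|^2+\|e^{n-1}\|^2\big)\ge(1+2c_1\tau)\mathcal F^n-\mathcal F^{n-1}
\]
for some $c_1>0$. After decreasing $\tau_0$, we obtain
\[
\mathcal F^n\le e^{(4\lambda-c_1)\tau}\mathcal F^{n-1}+C\tau\varepsilon^2.
\]
Since $\mathcal F^1\le C\varepsilon^2$ and $\tau\sum_{j\ge0}e^{-c_1t_j}\le C$, it follows that $\mathcal F^n\le Ce^{4\lambda t_n}\varepsilon^2$. Lemma \ref{lem-ritz} completes the proof.
\end{proof}

\section{Examples and counterexamples}\label{sec-examples}

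\subsection{A rotating propeller}
For rotation about a fixed axis no discrete choices are needed, and the constants are small.

\begin{example}\label{ex-prop}
Let a propeller $P\subset\{|x|\le\rho_1\}$ rotate about the third axis through an arbitrary angle $\phi(t)$, and let $\{|x|\le\rho_2\}\subset D$ with $\rho_2>\rho_1$. Denote by $\mathsf R_j(\phi)$ the rotation about the $j$th axis. Let $\sigma$ be smooth, equal to one on $[0,\rho_1]$ and zero on $[\rho_2,\infty)$. The belt trick gives the map
\[
\Psi_\phi(\xi)=\mathsf R_3(\phi/2)\,\mathsf R_1\big(\pi\sigma(|\xi|)\big)\,\mathsf R_3(-\phi/2)\,\xi.
\]
It is the identity for $|\xi|\ge\rho_2$, and it equals $\mathsf R_3(\phi)\mathsf R_1(\pi)$ for $|\xi|\le\rho_1$. So if a mesh is generated once around the overturned propeller $\mathsf R_1(\pi)P$, then its image under $\Psi_{\phi(t)}$ is attached to the rotating propeller for all time.

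Up to rotations, $\nabla\Psi_\phi$ is a simple shear of size at most $\varsigma=\pi\sup_s s|\sigma'(s)|$. Hence
\[
\det\nabla\Psi_\phi=1,\qquad|\nabla\Psi_\phi|\,|(\nabla\Psi_\phi)^{-1}|\le\tfrac14\big(\varsigma+\sqrt{\varsigma^2+4}\big)^2.
\]
A smoothed logarithmic profile makes $\varsigma$ arbitrarily close to $\pi/\ln(\rho_2/\rho_1)$. The condition number can thus be kept below $5.7$ for $\rho_2=5\rho_1$, and below $3.6$ for $\rho_2=10\rho_1$, for any number of revolutions. If $\phi$ has bounded derivatives, Theorem \ref{thm-error} applies to $\Phi_t=\Psi_{\phi(t)}\Psi_{\phi(0)}^{-1}$.
\end{example}

\subsection{Continuous mesh motion fails in three dimensions}
Consider a rigid body rotating about the origin, and a valid isoparametric mesh of any degree around it. The nodes on the wall are fixed, and the nodes on the body rotate with it. Choose a chain of tetrahedra, consecutive ones sharing a face, which starts with a face on the wall and ends with a face on the body. Let $n_*$ be the number of nodes in the chain. For a quasi-uniform mesh one can take $n_*=O(1/h)$.

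For $\mathbf a=(\mathbf a_1,\dots,\mathbf a_k)\in(S^2)^k$, let $R_{\mathbf a}:[0,k]\to SO(3)$ be the motion that makes one full turn about the axis $\mathbf a_j$ during $[j-1,j]$. The angle of this turn is $2\pi\theta(t-j+1)$, so the speed is bounded independently of $k$ and $\mathbf a$.

\begin{theorem}\label{thm-continuous}
Let $k>3n_*/2$. Suppose that the node positions start from the given mesh and depend continuously on $(\mathbf a,t)\in(S^2)^k\times[0,k]$. Then, for some $\mathbf a$ and $t$, the Jacobian of an element of the chain vanishes at some point.
\end{theorem}

\begin{proof}
Suppose not. Let $\mathbf y$ be the positions of the nodes of the chain, and let $\Xi$ be the resulting map from the initial chain to the current one. It is continuous and piecewise smooth, and $\det\nabla\Xi>0$ on each closed element.

\emph{A path attached to the mesh.} Fix a curve that runs through the chain from the wall face to the body face, and follow $\nabla\Xi$ along it. Across a common face the tangential derivatives of $\Xi$ agree, so the jump of $\nabla\Xi$ has rank at most one. The determinant is affine along a segment in a rank-one direction. Hence the segment joining the two one-sided values stays in $GL^+(3)$.

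In the same way, the first value of $\nabla\Xi$ is joined to $I$, because $\Xi=\id$ on the wall face, and the last value is joined to the current rotation $R$. Concatenation gives a path $\Gamma(\mathbf y,R)$ in $GL^+(3)$ from $I$ to $R$. It depends continuously on $(\mathbf y,R)$, and it is constant for the initial mesh.

\emph{A factorization.} Let $\mathcal L$ be the space of loops in $GL^+(3)$ based at $I$, and define $F:(S^2)^k\to\mathcal L$ by $F(\mathbf a)=R_{\mathbf a}$. For $0\le t\le k$, concatenate $\Gamma(\mathbf y(\mathbf a,t),R_{\mathbf a}(t))$ with $R_{\mathbf a}|_{[t,k]}$. This is a homotopy from $F$ to the map $\mathbf a\mapsto\Gamma(\mathbf y(\mathbf a,k),I)$.

The latter map factors through the set of node positions with $R=I$ and positive Jacobians on the chain. That set is open in an affine space of dimension at most $3n_*<2k$. Therefore $F^*$ vanishes on $H^{2k}(\mathcal L;\R)$.

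\emph{A nonzero class.} Each component of $\mathcal L$ is homotopy equivalent to the loop space of $S^3$. It is thus simply connected with $\pi_2=\mathbb Z$. By the Hurewicz theorem there is $\upsilon\in H^2(\mathcal L;\R)$ whose pullback under every homotopically nontrivial map $S^2\to\mathcal L$ is nonzero.

A single turn about $\mathbf a_j$ lifts to the half great circle $s\mapsto\cos\pi s+\mathbf a_j\sin\pi s$ of unit quaternions. As $\mathbf a_j$ varies, these half circles sweep out $S^3$ with degree $\pm1$. So single turns define a nontrivial map $S^2\to\mathcal L$. Concatenation with fixed loops is a homotopy equivalence, and hence $F$ is nontrivial on each factor $S^2$. If $\upsilon_j$ generates the second cohomology of the $j$th factor, then $F^*\upsilon=\sum_jc_j\upsilon_j$ with all $c_j\ne0$. It follows that
\[
F^*(\upsilon^k)=k!\,c_1\cdots c_k\,\upsilon_1\cdots\upsilon_k\ne0,
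\]
a contradiction.
\end{proof}

The theorem applies to harmonic, biharmonic and elastic extensions, and to every other rule that is continuous as long as the mesh is valid, even one that knows the future. The map of Theorem \ref{thm-explicit} is smooth in $t$. It escapes the obstruction because the points $\alpha_n$ of Lemma \ref{lem-evade} depend discontinuously on the motion.

\subsection{Every mesh motion fails in two dimensions}
Let $D$ be a disc containing three equal circular rods, with centres on a horizontal line. In each unit of time the two left rods are exchanged counterclockwise, and then the two right rods are exchanged clockwise, as in \cite{BAS}. Performed smoothly and periodically, this motion satisfies Assumption \ref{ass-A}. Let $\mathsf F_j$ be the Fibonacci numbers, with $\mathsf F_1=\mathsf F_2=1$.

\begin{theorem}\label{thm-plane}
Consider a mesh whose edges are polynomial curves of degree at most $r$. Suppose that it contains a closed path of $m$ edges which is initially homotopic, in the complement of the three centres, to a circle around the two left centres. Let the nodes move continuously in any way, possibly sliding along the boundary. If no edge meets the centre of a rod during $[0,n]$, where $n$ is an integer, then
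\[
2\mathsf F_{2n}\le3rm.
\]
\end{theorem}

For a quasi-uniform mesh, $m=O(1/h)$, and so $n\le C\ln(1/h)$. For $r=2$ and $m=1000$, the mesh cannot survive ten periods.

\begin{proof}
The fundamental group of the plane minus the three centres is free on generators $x_1,x_2,x_3$, dual to three parallel rays running downwards from the centres. The edge path initially represents the conjugacy class of $x_1x_2$. Composing the moving path with $g_t^{-1}$ gives a free homotopy. Hence at time $n$ the path represents the class of $\beta^n(x_1x_2)$, where $\beta$ is the automorphism induced by one period. Up to the conventions of order and orientation, $\beta$ is the product of the Artin automorphisms
\[
(x_1,x_2,x_3)\mapsto(x_1x_2x_1^{-1},x_1,x_3),\qquad(x_1,x_2,x_3)\mapsto(x_1,x_3,x_3^{-1}x_2x_3).
\]
After a generic small tilt of the rays, each edge crosses each ray transversally and at most $r$ times. So the class contains a word of length at most $3rm$.

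Map $x_j$ to the point reflection $y\mapsto2z_j-y$ of $\R^2$, with $z_1=(1,1)$, $z_2=(0,1)$ and $z_3=(0,0)$. A word of even length $L$ is sent to a translation by a vector of maximum norm at most $L$. Conjugation changes only the sign of this vector.

Precomposition with either automorphism gives another triple of point reflections, with centres $(2z_1-z_2,z_1,z_3)$ or $(z_1,z_3,2z_3-z_2)$. The differences $(\mathbf p,\mathbf q)=(z_1-z_2,z_2-z_3)$ therefore change to $(\mathbf p,\mathbf p+\mathbf q)$ or $(\mathbf p+\mathbf q,\mathbf q)$. Thus one period multiplies $(\mathbf p,\mathbf q)$ by one of the matrices
\[
\begin{pmatrix}2&1\\1&1\end{pmatrix}^{\pm1},\qquad\begin{pmatrix}1&1\\1&2\end{pmatrix}^{\pm1},
\]
according to the conventions. The $n$th power of each has off-diagonal entries $\pm\mathsf F_{2n}$. Initially $(\mathbf p,\mathbf q)$ is the standard basis, and $x_1x_2$ is sent to the translation by $2\mathbf p$. So $\beta^n(x_1x_2)$ is sent to a translation of maximum norm at least $2\mathsf F_{2n}$, and this is at most $3rm$.
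\end{proof}

\appendix
\section{The inf-sup condition on the evolving mesh}\label{app}

We prove Lemma \ref{lem-infsup} by the arguments of Verf\"urth \cite{Ver} and Boffi \cite{Bof}, checking that the constants do not depend on $t$. By Lemma \ref{lem-coef} it suffices to treat $b$ in place of $b_h$. Fix $q\in Q_h$, and let $\mathsf S=\sup_{0\ne v\in V_h}b(v,q)/\|\nabla v\|$.

Let $E$ be an edge with endpoints $y_E,z_E$, at least one of which is interior. On an element $K\supset E$, let $\lambda_E$ be the product of the two barycentric coordinates of $\hat K$ that belong to these endpoints. Let $q_E$ be the derivative of $q\circ F_K$ along $\hat E=F_K^{-1}(z_E)-F_K^{-1}(y_E)$. Regard both as functions on $K$, and extend $\lambda_Eq_E$ by zero to the other elements. On a face containing $E$, the derivative $q_E$ is tangential. On the other faces, $\lambda_E=0$. Hence $\lambda_Eq_E\in S_h^r\cap H^1_0(\Omega)$. Define
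\[
v=-\sum_E\lambda_Eq_E\big(\Phi_t(z_E)-\Phi_t(y_E)\big)\in V_h.
\]
Since $|q_E|\le Ch|\nabla q|$, the inverse estimate gives $\|\nabla v\|\le Ch\|\nabla q\|$.

On $K$ we have $(\nabla\Phi_t)^{-1}\big(\Phi_t(z_E)-\Phi_t(y_E)\big)=\nabla F_K\,\hat E+O(h^2)$, uniformly in $t$. Therefore, with $J=\det\nabla\Phi_t$,
\[
b(v,q)=-\int_\Omega J\,\big((\nabla\Phi_t)^{-1}v\big)\cdot\nabla q=\sum_E\int_\Omega J\lambda_Eq_E^2+O(h^3)\|\nabla q\|^2.
\]
Each element has $d$ of these edges, linearly independent in $\hat K$, which meet at an interior vertex. By equivalence of norms on polynomials, the sum is at least $ch^2\|\nabla q\|^2$. For small $h$ this proves
\begin{equation}\label{weakinfsup}
h\|\nabla q\|\le C\mathsf S.
\end{equation}

The continuous inf-sup condition holds on $\Omega(t)$, uniformly in $t$, by the compactness argument following \eqref{dual}. It gives $z\in H^1_0(\Omega)^d$ with $\|\nabla z\|\le\|q\|$ and $b(z,q)\ge c\|q\|^2$. Let $z_h\in V_h$ be its Cl\'ement interpolant. Integrating $b(z-z_h,q)$ by parts, we find
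\[
c\|q\|^2\le b(z_h,q)+b(z-z_h,q)\le C\big(\mathsf S+h\|\nabla q\|\big)\|q\|.
\]
Together with \eqref{weakinfsup}, this gives $\|q\|\le C\mathsf S$. \qed

\end{document}
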